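\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{note}[theorem]{Note}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bu}{\mathbf u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}

\begin{document}

\title{Intersection arrays, spin models, and distance-regular graphs of $q$-Racah type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a formally self-dual distance-regular graph of $q$-Racah type with diameter $D\ge3$. Nomura and Terwilliger constructed a spin model afforded by $\Gamma$ under two hypotheses: the intersection array of $\Gamma$ has a certain form, and so does every irreducible module for every Terwilliger algebra of $\Gamma$. We prove that the first hypothesis suffices. Thus a single spin Leonard pair, the one on the primary module, already yields the spin model. The proof combines the Terwilliger polynomial with an arithmetic argument. The Doob graphs show that the analogous statement for Krawtchouk type is false.
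\end{abstract}

\section{Introduction}

Spin models were introduced by Jones \cite{Jones} as a source of link invariants. For a finite set $X$, a \emph{spin model} is a symmetric complex matrix $W$ indexed by $X$, with nonzero entries, such that for $x,y,w\in X$,
\[
\sum_{u\in X}\frac{W(y,u)}{W(w,u)}=|X|\delta_{y,w},\qquad
\sum_{u\in X}\frac{W(y,u)W(w,u)}{W(x,u)}=\frac{|X|^{1/2}\,W(y,w)}{W(x,y)W(x,w)}.
\]
These are the type II and type III conditions. Let $\bu_{y,w}$ be the vector with $x$-entry $W(y,x)/W(w,x)$. A distance-regular graph $\Gamma$ on $X$ \emph{affords} $W$ if $W$ lies in the Bose--Mesner algebra of $\Gamma$ and every $\bu_{y,w}$ is a common eigenvector for that algebra.

A graph that affords a spin model is highly structured. Curtin and Nomura described its intersection array \cite{CN1} and its homogeneity \cite{CN2}. Caughman and Wolff \cite{CW} described the irreducible modules for its Terwilliger algebras. In \cite[Theorem 14.7]{NT}, Nomura and Terwilliger proved a converse for $q$-Racah type. Besides a condition on the intersection array, they assume that for every base vertex, each irreducible module is thin, has equal endpoint and dual endpoint, and has prescribed intersection numbers. In \cite{NT2}, for $D\ge3$, they work instead with a matrix identity that produces a central element $Z$ of the Terwilliger algebra. This identity is again assumed at every base vertex.

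Our main result, Theorem \ref{thm:main}, removes these hypotheses for every $D\ge3$: \emph{each} distance-regular graph with the intersection array of \cite[Assumption 14.1]{NT} affords the spin model constructed there. Equivalently, it is enough that the Leonard pair on the primary module has spin in the sense of Curtin \cite{Curtin}; see Corollary \ref{cor:main}. We do not produce new graphs, and we make no claim for $D\le2$.

Here is the plan. We reduce the problem to a condition on the edges of $\Gamma$, suggested by the element $Z$ of \cite{NT2}. This condition is immediate if $a_1=0$. Otherwise we attach to $\Gamma$ a real number $\lambda$ and distinguish two cases.

If $(D-1)/2<\lambda\le D$, the Terwilliger polynomial, as computed by Gavrilyuk and Koolen \cite{GK}, forces the local graphs to be strongly regular. We then show that the partitions studied by Juri\v si\'c and Koolen \cite{JK} are equitable, and deduce the edge condition. The parameters met along the way are those known for graphs that afford a spin model \cite{CN2,NT2}; here they are obtained without assuming one.

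For the other values of $\lambda$ we show that $\Gamma$ does not exist. Terwilliger's balanced set condition \cite{T} supplies a divisibility relation, which we use to construct nonzero integers that are too small.

\begin{center}CONTENTS\end{center}
\begin{quote}
1. Introduction\\
2. The intersection array\\
3. From the edge condition to a spin model\\
4. The parameter $\lambda$\\
5. The local graphs\\
6. From the local graphs to the edge condition\\
7. Some integrality conditions\\
8. The case $0<tz^D<1$\\
9. From the intersection array to a spin model
\end{quote}

\section{The intersection array}

Throughout, $\Gamma$ is a distance-regular graph with vertex set $X$, distance function $\partial$, and diameter $D\ge3$. We use the standard notation $a_i,b_i,c_i,k_i$, $k=k_1$, $\Gamma_i(x)$, $\Gamma(x)=\Gamma_1(x)$ of \cite{BCN}. Let $V=\C^X$, and let $\mathbf 1\in V$ be the all ones vector. Let $A_i$ and $E_i$ be the distance matrices and primitive idempotents, and let $\theta_i$ be the eigenvalue of $A_1$ for $E_i$. Put $\delta_i=\theta_i-\theta_{i+1}$. Given $x\in X$, the diagonal matrices $E_i^*$ and $A_i^*$ have $(y,y)$-entries $A_i(x,y)$ and $|X|E_i(x,y)$.

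The ordering $\{E_i\}_{i=0}^D$ is \emph{formally self-dual} if the two eigenmatrices of $\Gamma$ coincide. In that case the ordering is $Q$-polynomial, $\dim E_1V=k$, and $|X|E_1(x,y)=\theta_{\partial(x,y)}$. Moreover $A_i$ acts on $E_1V$ as $k_i\theta_i/k$.

Given nonzero $t,q\in\C$, write $z=q^2$, $s=t^2$, $\beta=z+z^{-1}$, and fix a square root of $t$. For a monomial $m=t^iz^j$ put $m^{1/2}=(t^{1/2})^iq^j$ and
\[
\s m=m^{1/2}-m^{-1/2},\qquad [m]=m^{1/2}+m^{-1/2}.
\]
We use the following rules without further mention:
\begin{gather*}
\s m\s{m'}=[mm']-[m/m'],\qquad [m][m']=[mm']+[m/m'],\\
\s m[m']=\s{mm'}+\s{m/m'}.
\end{gather*}
In particular $[z]^2=\beta+2$ and $\s{z^3}=(\beta+1)\s z$.

\begin{assumption}\label{ass}
The ordering $\{E_i\}_{i=0}^D$ is formally self-dual, and there exist nonzero $t,q\in\C$ with the following properties. The scalars
\[
\s{z^j}\ (1\le j\le D),\quad \s{sz^j}\ (0\le j\le2D-2),\quad \s{t^3z^j}\ (D-1\le j\le2D-2)
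\]
are nonzero. With $H=\s{sz}[t]/(\s{sz^D}\s{tz^{D-1}})$ we have $\delta_i=H\s{sz^{2i}}$ for $0\le i<D$, and
\begin{align*}
b_0&=\frac{H\s{z^D}\s{t^3z^{D-1}}}{\s z[t]},&
b_i&=\frac{H\s{z^{D-i}}\s{sz^{i-1}}\s{t^3z^{D+i-1}}}{\s z\s{sz^{2i-1}}[tz^i]},\\
c_D&=\frac{H\s{z^D}\s t}{\s z[tz^{D-1}]},&
c_i&=\frac{H\s{z^i}\s{sz^{D+i-1}}\s{tz^{D-i}}}{\s z\s{sz^{2i-1}}[tz^{i-1}]}
\end{align*}
for $1\le i<D$.
\end{assumption}

Under the substitution $a=tq^{D-1}$, this is \cite[Assumption 14.1]{NT} with its conditions (i)--(iii) on the modules deleted. It depends only on the intersection array. It is unaffected by the signs of $q$ and $t^{1/2}$, and by the \emph{inversion} $(t,z)\mapsto(t^{-1},z^{-1})$. Assumption \ref{ass} is in force through Section \ref{sec:last}. Define
\[
\vt_i=[sz^{2i-1}],\qquad \ve=\frac{H[sz^{D-1}][tz^D]}{\s z[t]}.
\]

\begin{lemma}\label{lem:basic}
For $0\le i\le D$ we have $\theta_i=\ve-H\vt_i/\s z$ and
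\begin{gather}
\vt_i-\vt_0=\s{z^i}\s{sz^{i-1}},\qquad \vt_i+[z]=[tz^{i-1}][tz^i],\notag\\
a_i(\vt_i+[z])=\ve(\vt_i-\vt_0).\label{eq:ai}
\end{gather}
Moreover
\begin{equation}\label{eq:thD}
\theta_D=-\frac{\s{z^D}\s{sz}}{\s z\s{sz^D}}.
\end{equation}
If $\ve\ne0$, then $a_i>0$ and $[tz^i]\ne0$ for $1\le i\le D$.
\end{lemma}

\begin{proof}
Expand $\theta_i=b_0-\delta_0-\cdots-\delta_{i-1}$ and $a_i=b_0-b_i-c_i$ using Assumption \ref{ass}. The last assertion follows from \eqref{eq:ai}.
\end{proof}

\section{From the edge condition to a spin model}

Following \cite[Definition 14.2]{NT}, put $a=tq^{D-1}$ and
\begin{equation}\label{eq:W}
\tau_i=(-1)^ia^{-i}q^{i(D-i)},\quad
f^2=\frac{|X|^{3/2}(aq^{1-D};q^2)_D}{(a^{-2};q^2)_D},\quad
W=f\sum_{i=0}^D\tau_iE_i,
\end{equation}
where $(b;q^2)_D=\prod_{j=0}^{D-1}(1-bq^{2j})$. Note that $\tau_{i+1}/\tau_i=-1/(tz^i)$.

\begin{lemma}[{\cite[Lemmas 13.2, 13.3, 14.5, 14.6]{NT}}]\label{lem:II}
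The matrix $W$ is type II, and $W=|X|^{1/2}f^{-1}\sum_{i=0}^D\tau_i^{-1}A_i$.
\end{lemma}

The cited proofs need the module hypotheses only for the primary module. There they hold by Assumption \ref{ass}, since the primary module is thin, has endpoint and dual endpoint $0$, and has the intersection numbers of $\Gamma$.

Put $U=E_0V+E_1V$. For $y\in X$, the vector $\vt^y$ with $x$-entry $\vt_{\partial(x,y)}$ lies in $U$.

\begin{definition}
For adjacent $y,w\in X$, let $\Phi_{y,w}\in V$ have $x$-entry $\vt_i+[z]$ if $\partial(x,y)=\partial(x,w)=i$, and $0$ if $\partial(x,y)\ne\partial(x,w)$. The \emph{edge condition} states that $\Phi_{y,w}\in U$ for all adjacent $y,w$.
\end{definition}

\begin{lemma}\label{lem:eps0}
If $\ve=0$, then the edge condition holds.
\end{lemma}

\begin{proof}
By \eqref{eq:ai}, for each $i$ either $a_i=0$ or $\vt_i+[z]=0$. So $\Phi_{y,w}=0$.
\end{proof}

\begin{proposition}\label{prop:spin}
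If the edge condition holds, then $W$ is a spin model afforded by $\Gamma$, and $\bu_{y,w}\in E_{\partial(y,w)}V$ for all $y,w\in X$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:II}, $\bu_{y,w}$ has $x$-entry $\tau_{\partial(x,w)}/\tau_{\partial(x,y)}$. For adjacent $y,w$, a comparison of entries gives
\[
\bu_{y,w}=\frac{\Phi_{y,w}}{[z]}-\frac{q\vt^y-q^{-1}\vt^w}{\s{z^2}}\in U.
\]
The entries of $\bu_{y,w}$ sum to $0$, so $\bu_{y,w}\in E_1V$.

Now fix $w$. The type II condition says that $\bu_{y,w}^{\mathsf T}\bu_{w,y'}=|X|\delta_{y,y'}$. Hence the $k$ vectors $\bu_{w,y'}$ with $y'\in\Gamma(w)$ are independent, and form a basis of $E_1V$. It follows that $E_1\bu_{y,w}=0$ for $y\notin\Gamma(w)$. Thus the equation
\begin{equation}\label{eq:Eu}
E_i\bu_{y,w}=A_i(y,w)\bu_{y,w}\qquad(y,w\in X)
\end{equation}
holds for $i=1$.

Fix $x\in X$ and put $W^*=f\sum_i\tau_iE_i^*$. The $(y,y)$-entry of $W^*$ is $|X|^{1/2}/W(x,y)$. The $x$-entries of the two sides of \eqref{eq:Eu} are the $(y,w)$-entries of $WA_i^*W^{-1}$ and $(W^*)^{-1}A_iW^*$. So conjugation by $W^*W$ sends $A_1^*\mapsto A_1$. By formal self-duality it sends $E_i^*\mapsto E_i$ and $A_i^*\mapsto A_i$ for all $i$. In particular \eqref{eq:Eu} holds for all $i$. The conjugation also sends $W^*\mapsto W$, so $W^*WW^*=WW^*W$. The $(y,w)$-entry of this equation is the type III condition.
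\end{proof}

\section{The parameter $\lambda$}

In this section we assume $\ve\ne0$.

\begin{lemma}\label{lem:aut}
An automorphism of $\C$ that fixes $\theta_0,\dots,\theta_D$ sends $(t,z)$ to $(t,z)$ or $(t^{-1},z^{-1})$.
\end{lemma}

\begin{proof}
We have $\beta=(\delta_0+\delta_2)/\delta_1$, so $z$ is determined up to inverse. Once $z$ is given, the equations
\[
\frac{\delta_1}{\delta_0}=\frac{sz^2-1}{z(s-1)},\qquad
\frac{a_2}{a_1}=\frac{(z+1)(sz-1)}{sz^2-1+t(1-z^2)}
\]
determine first $s$ and then $t$.
\end{proof}

\begin{proposition}\label{prop:lambda}
After an inversion and a choice of square roots, $q=e^{\varphi/2}$ and $t^{1/2}=e^{-\lambda\varphi/2}$, where $\lambda$ is real and one of the following holds:
\begin{itemize}
\item[\rm(R)] $\varphi>0$;
\item[\rm(U)] $\varphi=\sqrt{-1}\,|\varphi|$ with $0<|\varphi|<\pi$, and $|j-\lambda||\varphi|<\pi$ for $0\le j\le D$.
\end{itemize}
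In both cases $[z]$ and $[tz^j]$ $(0\le j\le D)$ are positive, and
\begin{equation}\label{eq:sign}
\s{t^nz^j}/\s z\ \text{ has the sign of }\ j-n\lambda\qquad(n=1,2,\ \ 0\le j\le nD).
\end{equation}
Moreover $\lambda<0$ or $\lambda>(D-1)/2$, and $\s{sz^D}\s{tz^{D-1}}/\s z^2>0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:aut} to complex conjugation. Either $t,z$ are real or $|t|=|z|=1$. Since $a_i>0$ and $\theta_i<\theta_0$ for $i\ge1$, equation \eqref{eq:ai} gives
\begin{equation}\label{eq:pos}
\frac{[tz^{i+1}]}{[tz^{i-1}]}=\frac{tz^{i+1}+1}{z(tz^{i-1}+1)}>0\qquad(1\le i<D).
\end{equation}

Suppose $t,z$ are real; we may assume $|z|>1$. If $z<-1$, then \eqref{eq:pos} forces $t<0$ when $i=1$, and $tz<0$ when $i=2$. This is absurd, so $z>1$. If $t<0$, then \eqref{eq:pos} shows that the monotone sequence $tz^j+1$ $(0\le j\le D)$ has constant sign. So $t<-1$ or $tz^D>-1$. Either way
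\[
\delta_0=\frac{z^{D-1}(sz-1)(t+1)(s-1)}{t(sz^D-1)(tz^{D-1}-1)}<0,
\]
a contradiction. Hence $t>0$, and (R) holds.

Suppose $|t|=|z|=1$. We may take $\varphi=\sqrt{-1}\,|\varphi|$ with $0<|\varphi|<\pi$, so that $[z]>0$. By \eqref{eq:pos} and $[t]+[tz^2]=[z][tz]$, the numbers $[tz^j]=2\cos((j-\lambda)|\varphi|/2)$ for $0\le j\le D$ have the same sign. Consecutive arguments differ by less than $\pi/2$. Changing $\lambda$ by a multiple of $2\pi/|\varphi|$, we get (U).

Now \eqref{eq:sign} is clear, as is $\s{z^D}/\s z>0$. The last two assertions follow from
\[
\frac{\theta_0-\theta_D}{\theta_0-\theta_1}=\frac{\s{z^D}\s{sz^{D-1}}}{\s z\s s}>0,\qquad \delta_0=H\s s>0.\qedhere
\]
\end{proof}

We call $\lambda$ \emph{interior} if $(D-1)/2<\lambda\le D$, and \emph{exterior} if $\lambda<0$ or $\lambda>D$.

\section{The local graphs}

In this section we assume $\ve\ne0$. The \emph{local graph} at $y$ is the graph induced on $\Gamma(y)$. Its eigenvalues on the space orthogonal to the all ones vector are the \emph{local eigenvalues} at $y$. Define
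\begin{align*}
R&=\frac{[t]\s{t^3z^D}}{[tz]\s{tz^{D-1}}},& S&=\frac{[t]\s{z^{D-1}}}{[tz]\s{sz^D}},\\
S'&=-\frac{\s s\s{z^{D-1}}\s{t^3z^D}}{\s{sz^2}\s{sz^D}\s{tz^{D-1}}},& Y&=-\frac{\s s}{\s{sz^2}}.
\end{align*}
These are nonzero real numbers. Put $\rho=R-1$, $\sigma=S-1$, and $\mu=a_1+\rho\sigma$. One checks that
\begin{gather}
\rho=\frac{\s{sz}[sz^{D-1}]}{[tz]\s{tz^{D-1}}},\quad
\sigma=-\frac{\s{sz}[tz^D]}{[tz]\s{sz^D}},\quad
a_1=\frac{\rho\s t[tz^D]}{\s{sz^D}},\quad \mu=-\frac{a_1\s z}{\s t[tz]},\notag\\
a_1-\rho=-\frac{\rho\s{z^D}}{\s{sz^D}},\quad
a_1-\sigma=-\frac{\sigma\s{t^3z^{D-1}}}{\s{tz^{D-1}}},\quad
(a_1-\rho)(a_1-\sigma)=k\mu.\label{eq:kmu}
\end{gather}

We recall the Terwilliger polynomial from \cite[Theorem 3.2 and Section 4]{GK}. Let $u$ be a unit eigenvector for a local eigenvalue $\xi-1$ at $y$, extended by zero to $X$. With respect to the base vertex $y$, the vectors $E_2^*A_1u$ and $E_2^*A_3u$ have squared norms $g_+(\xi)$ and $g_-(\xi)$, and inner product $-b_2\xi$. In our notation,
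\begin{align*}
g_+(\xi)&=-\xi^2+(a_1-c_2+2)\xi+b_1,\\
g_-(\xi)&=\frac{b_2}{c_2\delta_2}\left(\frac{\delta_1\xi+\delta_0}{\delta_0+\delta_1}
\Bigl((\delta_0+2\delta_1+\delta_2)\xi-\frac{b_1(\delta_1^2-\delta_0\delta_2)}{\delta_0}\Bigr)-c_2\delta_1\xi\right).
\end{align*}
Hence $g_+(\xi)\ge0$ and $T(\xi):=g_+(\xi)g_-(\xi)-b_2^2\xi^2\ge0$.

\begin{lemma}\label{lem:T}
There is a nonzero real $h$ such that
\[
T(\xi)=-h(\xi-R)(\xi-S)(\xi-S')(\xi-Y).
\]
\end{lemma}

\begin{proof}
Put
\[
\xi_1=\frac{b_1\s{sz^2}}{\s s},\quad \xi_2=\frac{b_1\s z^2}{\s s\s{sz^2}},\quad
h_1=\frac{b_2\s{sz^4}}{\s{sz^2}},\quad h_2=\frac{c_2\s{sz}}{[z]\s{sz^2}},
\]
and $h=b_2^2/(h_1h_2)$. Then
\[
g_+=-(\xi-Y)(\xi-\xi_1)-h_1\xi,\qquad g_-=h\bigl((\xi-Y)(\xi-\xi_2)-h_2\xi\bigr).
\]
Therefore $T=-h(\xi-Y)K(\xi)$, where
\[
K(\xi)=(\xi-Y)(\xi-\xi_1)(\xi-\xi_2)+\xi\bigl(h_1(\xi-\xi_2)-h_2(\xi-\xi_1)\bigr).
\]
The points $0,\xi_1,\xi_2$ are distinct, as $\xi_1-\xi_2=b_1\s{sz}\s{sz^3}/(\s s\s{sz^2})$. We have $K(0)=b_1\xi_2=-RSS'$ and $K(\xi_i)=h_i\xi_i(\xi_1-\xi_2)$. On the other hand,
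\begin{align*}
1-\frac{\xi_1}R&=-\frac{\s{sz}\s{z^{D-2}}}{\s z\s{sz^D}},&
1-\frac{\xi_2}R&=\frac{\s{sz}\s{sz^{D+1}}}{\s{sz^2}\s{sz^D}},\\
1-\frac{\xi_1}S&=-\frac{\s{sz}\s{t^3z^{D+1}}}{\s z\s{tz^{D-1}}},&
1-\frac{\xi_2}S&=\frac{\s{sz}\s{tz^{D-2}}}{\s{sz^2}\s{tz^{D-1}}},\\
1-\frac{\xi_1}{S'}&=\frac{\s{sz}\s{tz^2}}{\s z\s t},&
1-\frac{\xi_2}{S'}&=\frac{\s{sz}}{\s t[tz]}.
\end{align*}
Multiplying each column by $-RSS'$ shows that the monic cubics $K$ and $(\xi-R)(\xi-S)(\xi-S')$ agree at $\xi_1$ and $\xi_2$ as well. So they are equal.
\end{proof}

\begin{proposition}\label{prop:local}
If $\lambda$ is interior, then $\rho\ne\sigma$ and every local eigenvalue is $\rho$ or $\sigma$.
\end{proposition}

\begin{proof}
By \eqref{eq:sign},
\[
RS=\frac{b_1\s z}{\s t[tz]}<0,\qquad S'Y=\frac{b_1\s z\s t[tz]}{\s{sz^2}^2}<0.
\]
So $T$ has two positive and two negative roots, and $\rho\ne\sigma$. Also
\begin{equation}\label{eq:diff}
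\begin{aligned}
R-S'&=\frac{R\s{sz}\s{tz^D}}{\s{tz}\s{sz^D}},&
R-Y&=\frac{[t]\s{sz}\s{sz^D}}{\s{sz^2}\s{tz^{D-1}}},\\
S-S'&=\frac{S\s{sz}\s{sz^{D-1}}}{\s{tz}\s{tz^{D-1}}},&
S-Y&=\frac{[t]\s{sz}\s{tz^{D-1}}}{\s{sz^2}\s{sz^D}}.
\end{aligned}
\end{equation}
By Proposition \ref{prop:lambda}, the product of these four numbers has the sign of $RS(D-\lambda)(D-1-2\lambda)$, and so is nonnegative. Thus $R,S$ are either the two inner roots or the two outer roots of $T$.

Fix $y$, and let $\xi-1$ range over the local eigenvalues at $y$. We claim that the numbers $(\xi-R)(\xi-S)$ are all nonnegative or all nonpositive.

If $h>0$, then $T(\xi)\ge0$ places $\xi$ between the two negative roots or between the two positive roots. The claim follows. Suppose $h<0$. The set where $g_+\ge0$ is an interval $[r_-,r_+]$ with $r_-<0<r_+$, and $T(r_\pm)=-b_2^2r_\pm^2<0$. So $r_-$ lies between the negative roots, and $r_+$ between the positive roots. Now $g_+(\xi)\ge0$ and $T(\xi)\ge0$ place $\xi$ between the inner roots, whence $(\xi-R)(\xi-S)\le0$. This proves the claim.

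The $k-1$ local eigenvalues have sum $-a_1$, and their squares have sum $ka_1-a_1^2$. By \eqref{eq:kmu},
\[
\sum_\xi(\xi-R)(\xi-S)=k\mu-(a_1-\rho)(a_1-\sigma)=0.
\]
So every term vanishes.
\end{proof}

\section{From the local graphs to the edge condition}

In this section we assume that $\ve\ne0$ and $\lambda$ is interior. Define
\[
\zeta_i=-\frac{a_1\s{z^{i-1}}}{\s t[tz^{i-1}]}\qquad(1\le i\le D+1).
\]
Then $\zeta_1=0$ and $\zeta_{D+1}=a_1-\rho$. For $1\le i\le D$, equation \eqref{eq:ai} gives
\begin{equation}\label{eq:zeta}
a_1-\zeta_i=\frac{a_1\s{sz^{i-1}}}{\s t[tz^{i-1}]},\qquad (a_1-\zeta_i)\zeta_{i+1}=\mu a_i.
\end{equation}
For $\partial(x,y)=i\ge1$, let $\mathcal C,\mathcal A,\mathcal B$ be the sets of neighbors of $y$ at distance $i-1,i,i+1$ from $x$.

\begin{lemma}\label{lem:CAB}
The partition $\mathcal C,\mathcal A,\mathcal B$ of the local graph at $y$ is equitable, with parameters that depend only on $i$. Each vertex of $\mathcal C$ has $\zeta_i$ neighbors in $\mathcal C$.
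\end{lemma}

\begin{proof}
We use induction on $i$. The last assertion is trivial for $i=1$. Assume it for a given $i$ and all $x,y$. Then there are $c_i(a_1-\zeta_i)$ edges between $\mathcal C$ and $\mathcal A$.

Let $\mathcal L$ be the Laplacian quadratic form of the local graph. By Proposition \ref{prop:local}, for a nonzero real function $g$ with sum $0$, the ratio $\mathcal L(g)/\|g\|^2$ lies between $a_1-\rho$ and $a_1-\sigma$. It equals one of these only if $g$ is a corresponding eigenvector.

Suppose $i<D$. Consider the operator $M$ on triples $g=(g_{\mathcal C},g_{\mathcal A},g_{\mathcal B})$ given by
\begin{gather*}
(Mg)_{\mathcal C}=(a_1-\zeta_i)(g_{\mathcal C}-g_{\mathcal A}),\qquad
(Mg)_{\mathcal B}=\zeta_{i+1}(g_{\mathcal B}-g_{\mathcal A}),\\
c_i(Mg)_{\mathcal C}+a_i(Mg)_{\mathcal A}+b_i(Mg)_{\mathcal B}=0.
\end{gather*}
It kills the constants. Its other two eigenvalues have product $k(a_1-\zeta_i)\zeta_{i+1}/a_i=k\mu$. Take
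\begin{gather*}
g_{\mathcal C}=\frac{a_1-\zeta_i}{\rho-\zeta_i}=\frac{[tz^D]\s{sz^{i-1}}}{[t]\s{sz^{D+i-1}}},\qquad g_{\mathcal A}=1,\\
g_{\mathcal B}=\frac{\zeta_{i+1}}{\zeta_{i+1}-a_1+\rho}=-\frac{[tz^D]\s{z^i}}{[t]\s{z^{D-i}}}.
\end{gather*}
The identity
\[
\s{tz^{D-i}}[tz^i]-\s{t^3z^{D+i-1}}[tz^{i-1}]=-[sz^{D-1}]\s{sz^{2i-1}}
\]
gives $c_ig_{\mathcal C}+a_i+b_ig_{\mathcal B}=0$. Hence $Mg=(a_1-\rho)g$. By \eqref{eq:kmu}, the third eigenvalue of $M$ is $a_1-\sigma$.

Let $g$ be a real eigenvector of $M$ for $\nu\in\{a_1-\rho,a_1-\sigma\}$, viewed as a function on $\Gamma(y)$. It has sum $0$, and $g_{\mathcal A}\ne g_{\mathcal B}$. If there are $m$ edges between $\mathcal A$ and $\mathcal B$, then
\[
\mathcal L(g)-\nu\|g\|^2=(m-b_i\zeta_{i+1})(g_{\mathcal A}-g_{\mathcal B})^2.
\]
The left side is nonnegative for one choice of $\nu$ and nonpositive for the other. So $m=b_i\zeta_{i+1}$, and both functions $g$ are eigenvectors of the local graph. Hence the partition is equitable with Laplacian quotient $M$. In particular, each $w\in\mathcal B$ has $\zeta_{i+1}$ neighbors in $\mathcal A$. Applied to the pair $x,w$, this is the last assertion of the lemma for $i+1$.

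Finally suppose $i=D$, so that $\mathcal B$ is empty. Let $g\ne0$ have sum $0$ and be constant on $\mathcal C$ and on $\mathcal A$. Then
\[
\mathcal L(g)/\|g\|^2=k(a_1-\zeta_D)/a_D=k\mu/\zeta_{D+1}=a_1-\sigma.
\]
So $g$ is an eigenvector, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:interior}
If $\ve\ne0$ and $\lambda$ is interior, then the edge condition holds.
\end{proposition}

\begin{proof}
Let $y,w$ be adjacent. Put $c=a_1\s{tz}/(\s t[z])$ and
\[
\Psi=\sum_{u\in\Gamma(y)\cap\Gamma(w)}\vt^u-c(\vt^y+\vt^w)+\frac{a_1\s z[t]}{\s t}\mathbf 1\ \in\ U.
\]
Suppose $\{\partial(x,y),\partial(x,w)\}=\{i,i+1\}$. By Lemma \ref{lem:CAB} and \eqref{eq:zeta}, the $x$-entry of the sum over $u$ is
\[
\zeta_{i+1}\vt_i+(a_1-\zeta_{i+1})\vt_{i+1}=\frac{a_1}{\s t}\bigl(\s{tz}[sz^{2i}]-\s z[t]\bigr).
\]
Since $\vt_i+\vt_{i+1}=[z][sz^{2i}]$, we get $\Psi(x)=0$.

By Lemma \ref{lem:CAB} again, $\Psi$ takes a constant value $\psi_i$ on $\Gamma_i(y)\cap\Gamma_i(w)$, a set of size $k_ia_i/k$. Thus $(A_i\Psi)(y)=k_ia_i\psi_i/k$. Since $\Psi\in U$ and $\Psi(y)=0$, this number is a fixed multiple of $k_i(\theta_i-\theta_0)$. By \eqref{eq:ai}, $\Psi$ is a scalar multiple of $\Phi_{y,w}$.

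It remains to show that $\Psi\ne0$. Let $B$ be the adjacency matrix of the local graph at $y$. Let $w'$ be the characteristic vector of $w$ in $\Gamma(y)$, projected orthogonally to the constants. The corresponding projection of $\Psi|_{\Gamma(y)}$ is
\[
(\vt_1-\vt_2)\bigl(B+(1-Y)I\bigr)(B-cI)w'.
\]
By \eqref{eq:diff} and Proposition \ref{prop:local}, $Y-1$ is not a local eigenvalue. So $\Psi=0$ would give $Bw'=cw'$. Then $w$ would be adjacent to all or none of the other vertices of $\Gamma(y)$, contrary to $a_1b_1\ne0$.
\end{proof}

\section{Some integrality conditions}

In this section and the next, we assume that the edge condition fails and seek a contradiction. By Lemma \ref{lem:eps0} and Proposition \ref{prop:interior}, $\ve\ne0$ and $\lambda$ is exterior. So by \eqref{eq:sign}, the ratios $\s{sz^j}/\s s$ $(0\le j\le2D)$ and $\s{tz^j}/\s t$ $(0\le j\le D)$ are positive.

\begin{lemma}\label{lem:rational}
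Each $\theta_i$ is an integer. An element of $\mathbb Q(t,z)$ given by a rational function that is invariant under inversion is a rational number.
\end{lemma}

\begin{proof}
We have $\delta_i/\delta_0>0$ for all $i$, so $\theta_0>\theta_1>\cdots>\theta_D$. Apply an automorphism of $\C$ to $t,q$ and to the entries of each $E_i$. The resulting data satisfy Assumption \ref{ass} and fail the edge condition. So the images of the $\theta_i$ are again the eigenvalues of $\Gamma$ in decreasing order. Thus each $\theta_i$ is fixed by every automorphism, and is a rational algebraic integer. Now use Lemma \ref{lem:aut}.
\end{proof}

Let $N$ be the denominator of the rational number $\beta$. Define
\[
\kappa=\frac{c_3}{\beta+1}=\frac{H\s{sz^{D+2}}\s{tz^{D-3}}}{\s{sz^5}[tz^2]}>0.
\]

\begin{lemma}\label{lem:kappa}
The number $\kappa$ is an integer. Moreover, let $\partial(y,w)=3$ and $x\in\Gamma(w)\cap\Gamma_3(y)$, and put $e=|\Gamma(x)\cap\Gamma(w)\cap\Gamma_2(y)|$. Then there is an integer $e'$ with
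\begin{equation}\label{eq:e}
(\kappa-e)\s{sz^2}=(e'-\kappa)\s{sz^4}.
\end{equation}
\end{lemma}

\begin{proof}
The balanced set condition \cite[Theorem 3.3]{T} states, for $\partial(y,w)=3$ and any $x\in X$, that
\[
\sum_{u\in\Gamma(y)\cap\Gamma_2(w)}\!\!\theta_{\partial(x,u)}-\sum_{u\in\Gamma_2(y)\cap\Gamma(w)}\!\!\theta_{\partial(x,u)}
=c_3\frac{\theta_1-\theta_2}{\theta_0-\theta_3}\bigl(\theta_{\partial(x,y)}-\theta_{\partial(x,w)}\bigr).
\]
The coefficient on the right is $\kappa$. For $x\in\Gamma(w)\cap\Gamma_3(y)$ this reads
\[
e\delta_1+e'\delta_2=\kappa(\delta_1+\delta_2),
\]
where $e'=|\Gamma_3(x)\cap\Gamma(y)\cap\Gamma_2(w)|$. This gives \eqref{eq:e}. Such an $x$ exists, since $a_3>0$.

Taking $x\in\Gamma(w)\cap\Gamma_2(y)$ instead shows that $\kappa\delta_1\in\Z\delta_0+\Z\delta_1+\Z\delta_2$. Since $\delta_0=\beta\delta_1-\delta_2$, multiplication by $\kappa$ preserves $\Z[1/N]\delta_1+\Z[1/N]\delta_2$. So $\kappa\in\Z[1/N]$. But the denominator of $c_3/(\beta+1)$ is prime to $N$, so $\kappa\in\Z$.
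\end{proof}

For each prime $p$, let $o$ be an additive valuation of the algebraic numbers with $o(p)=1$. Inversion changes $\s m$ and $[m]$ at most by a sign. So when computing their valuations we may assume $o(z)\le0$. For every monomial $m$,
\begin{equation}\label{eq:trop}
o\s m,\ o[m]\ \ge\ -|o(m)|/2,\quad\text{with equality if }o(m)\ne0.
\end{equation}

\begin{lemma}\label{lem:val}
If $p\nmid N$, then $o(t)=o(z)=0$. If $p\mid N$, then $o(z)=-\ell$ and $o(t)=\eta\ell$, where $\ell=o(N)$ and $0\le\eta\le1/2$. Moreover $N^2$ divides $\kappa$.
\end{lemma}

\begin{proof}
The assertions about $z$ follow from $\beta=z+z^{-1}$. If $o(z)=0\ne o(t)$, then $o(\delta_0)=-|o(t)|<0$, which is impossible.

Let $p\mid N$ and write $o(t)=\eta\ell$. If $\eta<0$, then $o(\delta_{D-1})=\eta\ell<0$. If $\eta>1/2$, then \eqref{eq:thD} gives
\[
o(\theta_D)\le-(D-2+2\eta-|D-2\eta|)\ell/2<0.
\]
Hence $0\le\eta\le1/2$. Now \eqref{eq:trop} gives $o(\kappa)\ge(3-2\eta)\ell\ge2\ell$.
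\end{proof}

We will repeatedly use the following observation. Each of the sequences $\s{sz^j}$, $\s{tz^j}$, $[tz^j]$ satisfies $f_{j-1}+f_{j+1}=[z]f_j$. Consequently
\begin{equation}\label{eq:rec}
\begin{gathered}
f_{j-2}+f_{j+2}=\beta f_j,\qquad f_{j-2}+[z]f_{j+1}=(\beta+1)f_j,\\
f_{j-4}+f_{j+4}=(\beta^2-2)f_j.
\end{gathered}
\end{equation}
When the terms of such an equation have the same sign, we obtain an upper bound on the ratio of two of them.

\begin{proposition}\label{prop:reduce}
Case {\rm(R)} holds, and $\lambda>D$.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa'\kappa''$, where
\[
\kappa'=\frac{\s{sz^{D+2}}\s{sz}}{\s{sz^D}\s{sz^5}},\qquad
\kappa''=\frac{\s{tz^{D-3}}}{\s{tz^{D-1}}}\cdot\frac{[t]}{[tz^2]}.
\]
For $D=3$ we have $\kappa'=\s{sz}/\s{sz^3}$. For $D\ge4$ we have $\kappa'<\s{sz^3}/\s{sz^5}$, because
\[
\s{sz^D}\s{sz^3}-\s{sz^{D+2}}\s{sz}=\s{z^{D-1}}\s{z^2}.
\]
In case (R) with $\lambda<0$, the three sequences above are positive and increasing. Hence $0<\kappa<1$, which is impossible.

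Consider case (U). By \eqref{eq:rec} we have $\kappa'<\beta$, and each factor of $\kappa''$ is less than $\beta+1$. Moreover the first factor is less than $1$ if $\lambda<0$, and the second is less than $1$ if $\lambda>D$. Thus $N^2\le\kappa<\beta(\beta+1)$. Since $\lambda$ is exterior, $D|\varphi|<\pi$, so $1<\beta<2$. Therefore $N=2$ and $\beta=3/2$. This gives $4\le\kappa<15/4$, a contradiction.
\end{proof}

\section{The case $0<tz^D<1$}\label{sec:last}

We keep the assumptions of the previous section. By Proposition \ref{prop:reduce}, $z>1$ and $v:=tz^D$ lies in $(0,1)$. We exclude this for $D=3$, $D=4$, $D=5$, and $D\ge6$ in turn.

\begin{lemma}\label{lem:bounds}
The following hold.
\begin{itemize}
\item[\rm(i)] $|\s{sz^j}|\ge\s{z^{2D-j}}/v$ for $0\le j\le2D$.
\item[\rm(ii)] $c_2<\beta(\beta+2)$. If $D\ge5$, then $\kappa<(\beta+1)(\beta^2-2)$.
\item[\rm(iii)] If $N=1$, then $v<0.39$.
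\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from $sz^j=v^2z^{j-2D}$.

(ii) We have $\s{sz^{j+1}}/\s{sz^j}<z^{-1/2}$ for $0\le j<2D$, and $[tz^j]/[tz^{j+1}]<z^{1/2}$. Therefore
\[
c_2<[z]\,\frac{\s{tz^{D-2}}}{\s{tz^{D-1}}}\,\frac{\s{sz}}{\s{sz^3}},\qquad
\kappa<\frac{\s{tz^{D-3}}}{\s{tz^{D-1}}}\,\frac{\s{sz}}{\s{sz^5}}.
\]
Now use $\s{tz^{D-2}}/\s{tz^{D-1}}<[z]$ and \eqref{eq:rec}.

(iii) By Lemmas \ref{lem:rational} and \ref{lem:val}, $v+v^{-1}$ is an integer. It exceeds $2$, so $v\le(3-\sqrt5)/2$.
\end{proof}

\begin{lemma}\label{lem:D3}
We have $D\ne3$.
\end{lemma}

\begin{proof}
Suppose $D=3$. The number $S$ is rational, and
\[
-S=\frac{1+t}{1+tz}\cdot\frac{v-tz}{1-tv}\in(0,1).
\]
Put $n=-\theta_3-1=[z]\s s/\s{sz^3}$, a positive integer. Put $r_1=\s{sz}/\s z$ and $r_2=\s{sz}/\s{sz^3}>1$. Then
\begin{gather*}
S(r_1-1)=n,\qquad S(r_1-r_2)=c_2,\qquad(\beta+1)r_2=n+1,\\
r_1^2(r_2^2-\beta r_2+1)=(\beta+2)r_2^2.
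\end{gather*}
The integer $j=n-c_2=S(r_2-1)$ is negative. Substitute $r_1=1+n/S$ and $r_2=1+j/S$ in the last equation, eliminate $\beta$, and cancel a factor $n$. This yields
\[
(S+j)(2S+j)(2S+n)=S^2\bigl((S+n)^2+S(S+j)\bigr).
\]
This is an integral quartic equation for $S$ with leading coefficient $2$. Hence $S=-1/2$, and the equation becomes
\[
2(n-1)\bigl(2(1-2j)(1-j)-n\bigr)=1-j.
\]
The right side is positive, so $2\le n\le1-j$. But then the left side is at least $10(1-j)$, a contradiction.
\end{proof}

For $D=4,5$ we use the integrality of $\kappa$, through the formula
\begin{equation}\label{eq:ratio}
\frac{\kappa}{c_2}=\frac{\s{sz^{D+2}}\s{sz^3}\s{tz^{D-3}}[tz]}{[z]\s{sz^{D+1}}\s{sz^5}\s{tz^{D-2}}[tz^2]}.
\end{equation}
For $p\nmid N$, abbreviate
\[
\fa=o\s z,\qquad\fb=o[z],\qquad\fe=\fa+\fb=o\s{z^2}.
\]
For such $p$ we have $o\s m=o(m-1)\ge0$ and $o[m]=o(m+1)\ge0$. So $o\s m>o\s{m'}$ implies $o\s{mm'^{\pm1}}=o\s{m'}$, and $o[m]>o\s{m'}$ implies $o[mm'^{\pm1}]=o\s{m'}$. If $o(\beta+1)>0$, then $[z]$, $\beta$, and $\s{z^5}/\s z=\beta^2+\beta-1$ have valuation $0$.

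\begin{lemma}\label{lem:D4}
We have $D\ne4$.
\end{lemma}

\begin{proof}
Suppose $D=4$, and consider the positive rational number
\[
F=\frac{c_2\s z\s{z^2}}{\s{sz^4}\s{sz^5}}.
\]
We claim that $o(2F)\ge0$ for $p\nmid N$. Put $\omega=o\s{sz^4}$ and $\pi=o\s{sz^5}$. Since $\min(\omega,\pi)\le\fa$, it suffices to show that
\[
o(c_2)\ge\max(\omega,\pi)-\fe-o(2).
\]
We may assume $\max(\omega,\pi)>\fe+o(2)$. Equation \eqref{eq:ratio} reads
\[
\kappa/c_2=\s{sz^2}\s{sz^3}\s{sz^6}/([z]\s{sz^4}\s{sz^5}^2).
\]

If $\omega>\fe$, then $\pi=o\s{sz^3}=\fa$ and $o\s{sz^2}=o\s{sz^6}=\fe$. So $o(c_2)\ge\omega-\fe$, as required.

Otherwise $\pi>\fe+o(2)$. Then $\omega=o\s{sz^6}=\fa$ and $o\s{sz^3}=\fe$, so
\begin{equation}\label{eq:aux}
o(c_2)\ge2\pi-\fa-o\s{sz^2}.
\end{equation}
This suffices if $o\s{sz^2}\le\pi$. Assume $o\s{sz^2}>\pi$. Then $o\s{z^3}=\pi>\fa$, so $o(\beta+1)>0$. Hence $\fb=0$ and $o\s{sz}=\fa$. Also $[tz^2]\s{tz^3}=\s{sz^5}+\s z$ has valuation $\fa$. From
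\[
c_2=\frac{[z]\s{sz^5}\s{sz}[t]}{[tz^2]\s{tz^3}\s{sz^3}[tz]}
\]
we obtain $o(c_2)=\pi-\fa+o[t]-o[tz]$. This suffices unless $o[tz]>o[t]+o(2)$. In that event $o[t]=\fa$ and $o\s{sz^2}=o[tz]+o(2)$. Then \eqref{eq:aux} gives $\pi\le\fa+o(2)$, a contradiction. The claim is proved.

For $p\mid N$, Lemma \ref{lem:val} gives $o(F)\ge(3-2\eta)\ell\ge2\ell$. So $2F$ is a positive integer divisible by $N^2$. By Lemma \ref{lem:bounds},
\[
2F\le\frac{2c_2v^2}{\beta(\beta+1)}<\frac83v^2.
\]
Hence $N=1$. Then $v<0.39$ and $2F<1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:D5}
We have $D\ne5$.
\end{lemma}

\begin{proof}
Suppose $D=5$, and consider
\[
F=\frac{c_2^2\s z^3[z]^2}{\s{sz^5}^2[tz^2]}.
\]
Its square is a positive rational number. We claim that $o(2F)\ge0$ for $p\nmid N$. With $\pi=o\s{sz^5}$ and $\omega=o[tz^2]$, the claim is
\begin{equation}\label{eq:claim}
2o(c_2)+2(\fe-\pi)+\fa+o(2)\ge\omega.
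\end{equation}

First suppose $\pi>\fe$. Then $o\s{sz^3}=o\s{sz^7}=\fe$ and $o\s{sz^4}=o\s{sz^6}=\fa$. In particular $\omega\le\fa$. If $o(\beta+1)>0$, then \eqref{eq:thD} gives $o\s{sz}\ge\pi$, so $\fe=o\s{z^4}\ge\pi$, which is false. Hence $o(\beta+1)=0$ and $o\s{sz^2}=\fa$.

The numbers $\s{sz^3}\pm\s z$ have valuation at least $\fa$, and their product is $\s{sz^2}\s{sz^4}$. So $[tz]\s{tz^2}=\s{sz^3}+\s z$ has valuation $\fa$. The same is true of $[tz^2]\s{tz^3}=\s{sz^5}+\s z$. Now \eqref{eq:ratio} gives $o(c_2)\ge\pi-\fe$, and \eqref{eq:claim} follows.

Next suppose $\pi\le\fe$. We may assume $\omega>\fa$, so that $\pi=\fa$. We may then assume $\omega>\fe+o(2)$. It follows that
\begin{gather*}
o\s{sz^3}=o[tz]=o[tz^3]=\fa,\qquad o[t]=o\s{sz^6}=\fe,\\
o\s{tz^3}=\fb,\qquad o\s{tz^2}=o(2).
\end{gather*}
Thus $o(H)=o\s{sz}+\fb-o\s{tz^4}$, and $o(\kappa)\ge0$ gives
\begin{equation}\label{eq:omega}
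\omega\le o\s{sz}+o\s{sz^7}+\fb-\fa+o(2).
\end{equation}
If $o(\beta+1)=0$, then $o\s{sz}=o\s{sz^7}=\fa$, and \eqref{eq:omega} contradicts $\omega>\fe+o(2)$. So $o(\beta+1)>0$. Then $\fb=0$, and $tz^4-1=z^2(tz^2+1)-z\beta$ has valuation $0$. Hence $o(c_2)=o\s{sz}-\fa$.

If $o\s{sz}\ge\omega$, then \eqref{eq:claim} holds. Otherwise $(sz)(sz^7)=(-tz^2)^4$ shows that $o\s{sz^7}=o\s{sz}$, and \eqref{eq:omega} is exactly \eqref{eq:claim}. The claim is proved.

For $p\mid N$ we have $o(F)\ge(7-5\eta)\ell/2\ge9\ell/4$. So $4F^2$ is a positive integer, and it is at least $2^7$ if $N>1$. By Lemma \ref{lem:bounds} and $[tz^2]>(z^3/v)^{1/2}$,
\[
F<\Bigl(\frac{\beta(\beta+2)}{\beta^2+\beta-1}\Bigr)^2(1+z^{-1})^2(1-z^{-1})\,v^{5/2}
\le\frac{64}{25}\cdot\frac{32}{27}\,v^{5/2}.
\]
Thus $4F^2<37v^5$. Hence $N=1$. Then $v<0.39$ and $4F^2<1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:D6}
We have $D<6$.
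\end{lemma}

\begin{proof}
Suppose $D\ge6$. If $\beta\le9/4$, then $N\ge4$ and
\[
16\le\kappa<(\beta+1)(\beta^2-2)<10,
\]
which is absurd. So $\beta>9/4$ and $z>1.64$. Since $t<z^{-6}$, we have $(1-tz)(1+tz)^2\ge1$ and $(1+tz^2)(1+tz^3)<1.4$. By \eqref{eq:ai},
\[
\frac{a_3}{(\beta+1)a_1}=\frac{z(1-tz)(1+tz)^2}{(1-t)(1+tz^2)(1+tz^3)}>1.
\]
Fix $y,w$ at distance $3$. There are at most $c_3a_1$ edges between $\Gamma(w)\cap\Gamma_2(y)$ and $\Gamma(w)\cap\Gamma_3(y)$. So in Lemma \ref{lem:kappa} we can choose $x$ with $e\le c_3a_1/a_3<\kappa$.

By \eqref{eq:e}, we have a nonzero rational number
\[
F=(\kappa-e)\frac{\s{z^2}}{\s{sz^4}}=(e'-\kappa)\frac{\s{z^2}}{\s{sz^2}}.
\]
For $p\nmid N$ we have $o\s{z^2}\ge\min(o\s{sz^2},o\s{sz^4})$, so $o(F)\ge0$. For $p\mid N$ we have $o(F)\ge(1-\eta)\ell>0$. Thus $F$ is an integer divisible by every prime factor of $N$. By Lemma \ref{lem:bounds},
\[
|F|\le\frac{\kappa v\s{z^2}}{\s{z^8}}=\frac{\kappa v}{\beta(\beta^2-2)}<\frac32v.
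\]
Hence $N=1$. Then $v<0.39$ and $|F|<1$, a contradiction.
\end{proof}

\section{From the intersection array to a spin model}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a distance-regular graph with diameter $D\ge3$ that satisfies Assumption \ref{ass}. Then the matrix $W$ in \eqref{eq:W} is a spin model afforded by $\Gamma$.
\end{theorem}

\begin{proof}
If the edge condition failed, then Lemmas \ref{lem:D3}--\ref{lem:D6} would leave no possible value for $D$. So it holds, and Proposition \ref{prop:spin} applies.
\end{proof}

The theorem can be stated without parameters. Recall from \cite{Curtin} that a Leonard pair $A,A^*$ has \emph{spin} if there are invertible maps $G,G^*$, commuting with $A,A^*$ respectively, such that $GA^*G^{-1}=(G^*)^{-1}AG^*$.

\begin{corollary}\label{cor:main}
Let $\Gamma$ be a distance-regular graph with diameter $D\ge3$. Let $\{E_i\}_{i=0}^D$ be a formally self-dual ordering of $q$-Racah type. Then the following are equivalent:
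\begin{itemize}
\item[\rm(i)] for some base vertex, $A_1,A_1^*$ acts on the primary module as a spin Leonard pair;
\item[\rm(ii)] Assumption \ref{ass} holds;
\item[\rm(iii)] $\Gamma$ affords a spin model such that $\bu_{y,w}\in E_{\partial(y,w)}V$ for all $y,w\in X$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii) By Curtin's classification, as applied in the proof of \cite[Lemma 12.1]{NT}, an affine transformation of the Leonard system on the primary module has Huang data $(a,a,a,D)$. The inequalities and intersection numbers in \cite[Lemmas 6.5, 6.13]{NT}, together with $c_1=1$, give Assumption \ref{ass}.

(ii) $\Rightarrow$ (iii) Use the proof of Theorem \ref{thm:main} and Proposition \ref{prop:spin}.

(iii) $\Rightarrow$ (i) This is \cite[Lemma 11.11]{NT} for the primary module.
\end{proof}

\begin{note}
The analogue of Theorem \ref{thm:main} for Krawtchouk type is false. For the Hamming graph $H(D,4)$, the matrix $\sum_i(-1)^iA_i$ is a multiple of a spin model, being a tensor power of the matrix in \cite[Example 8.2]{NT}. A Doob graph has the same intersection array \cite[Section 9.2]{BCN}, but there this matrix is not a multiple of a spin model. To see this, consider
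\[
\sum_{u\in X}(-1)^{\partial(x,u)+\partial(y,u)+\partial(w,u)}.
\]
The type III condition would force this sum to take opposite values for $x=y=w$ and for a triangle $x,y,w$. In the Shrikhande graph both values are $4$. The sum is multiplicative over Cartesian factors. So in a Doob graph the two values are equal and nonzero when the triangle lies in a Shrikhande factor.
\end{note}

\begin{thebibliography}{99}

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, A. Neumaier, \emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{CW} J.~S. Caughman IV, N. Wolff, The Terwilliger algebra of a distance-regular graph that supports a spin model, J. Algebraic Combin. 21 (2005), 289--310.

\bibitem{Curtin} B. Curtin, Spin Leonard pairs, Ramanujan J. 13 (2007), 319--332.

\bibitem{CN1} B. Curtin, K. Nomura, Some formulas for spin models on distance-regular graphs, J. Combin. Theory Ser. B 75 (1999), 206--236.

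\bibitem{CN2} B. Curtin, K. Nomura, Homogeneity of a distance-regular graph which supports a spin model, J. Algebraic Combin. 19 (2004), 257--272.

\bibitem{GK} A.~L. Gavrilyuk, J.~H. Koolen, The Terwilliger polynomial of a $Q$-polynomial distance-regular graph and its application to the pseudo-partition graphs, Linear Algebra Appl. 466 (2015), 117--140; arXiv:1403.4027.

\bibitem{Jones} V.~F.~R. Jones, On knot invariants related to some statistical mechanical models, Pacific J. Math. 137 (1989), 311--334.

\bibitem{JK} A. Juri\v si\'c, J. Koolen, A local approach to $1$-homogeneous graphs, Des. Codes Cryptogr. 21 (2000), 127--147.

\bibitem{NT} K. Nomura, P. Terwilliger, Leonard pairs, spin models, and distance-regular graphs, arXiv:1907.03900.

\bibitem{NT2} K. Nomura, P. Terwilliger, Spin models and distance-regular graphs of $q$-Racah type, arXiv:2308.11061.

\bibitem{T} P. Terwilliger, A new inequality for distance-regular graphs, Discrete Math. 137 (1995), 319--332.

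\end{thebibliography}

\end{document}
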